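# The exact number of machines for divide-and-conquer kernel ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split $N$ observations among $s$ machines, run kernel ridge regression on each, and average. For Sobolev kernels of order $m>d/2$ with random design in dimension $d$, we determine the largest admissible $s$ up to a constant factor. It is $N^{2m/(2m+d)}$ for minimax estimation and $N^{(4m-d)/(4m+d)}$ for minimax Wald-type testing. The testing range is polynomially larger than the one previously known. The upper bounds are special cases of theorems for arbitrary bounded kernels. The main tool is an inequality for the expected empirical resolvent that remains valid when the local covariance operators do not concentrate.

## 1. Setting and previous work

We observe i.i.d. pairs with $Y_i=f(X_i)+\epsilon_i$, where $X_i\sim\pi$, $f\in L^2(\pi)$, $E[\epsilon|X]=0$ and $E[\epsilon^2|X]\le\sigma^2$. Let $H$ be a separable reproducing kernel Hilbert space with bounded measurable kernel $K$, inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Write $\|\cdot\|_2$ for the $L^2(\pi)$ norm, and put
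$$\langle g,h\rangle_\lambda=E[g(X)h(X)]+\lambda\langle g,h\rangle .$$
For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Hilbert–Schmidt norm.

The data are split into $s$ groups $I_j$ of size $n=N/s$. Define
$$\hat f_j=\arg\min_{h\in H}\ \frac1n\sum_{i\in I_j}(Y_i-h(X_i))^2+\lambda|h|^2,\qquad \bar f=\frac1s\sum_j\hat f_j,\qquad T=\|\bar f\|_\lambda^2 .$$
Here $T$ is the Wald statistic of Liu, Shang and Cheng [1] for testing $f=0$. As in [1], the test statistics use $\pi$, while the estimator does not.

Let $\phi=K(X,\cdot)$ and $\Sigma=E\,\phi\otimes\phi$. Let $\mu_1\ge\mu_2\ge\cdots$ be the positive eigenvalues of $\Sigma$, with $H$-orthonormal eigenvectors $e_k$. The functions $\varphi_k=e_k/\sqrt{\mu_k}$ are orthonormal in $L^2(\pi)$. Define
$$D(\lambda)=\sum_k\frac{\mu_k}{\mu_k+\lambda},\qquad L(\lambda)=\operatorname{ess\,sup}\langle\phi,(\Sigma+\lambda)^{-1}\phi\rangle,\qquad \Lambda(\lambda)=\int_\lambda^\infty L(v)\frac{dv}{v}.$$
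We omit the argument when it is $\lambda$. The effective dimension $D$ is called $h^{-1}$ in [1]. The function $L(v)$ is nonincreasing, and $vL(v)$ is nondecreasing and at most $\sup_xK(x,x)$. Hence, for $\lambda\le\mu_1$ and $t\ge1$,
$$\tfrac12\le D\le L\le\Lambda<\infty,\qquad L(t\lambda)\log t\le\Lambda. \tag{1}$$

For $0<r\le1$ let $\mathcal F_r=\{\sum_k\mu_k^rc_k\varphi_k:\sum_k c_k^2\le1\}$, so that $\mathcal F_{1/2}$ is the unit ball of $H$. Put
$$f_\lambda=(\Sigma+\lambda)^{-1}E[f(X)\phi],\qquad a=\|f-f_\lambda\|_2 .$$
Then $a\le\lambda^r$ on $\mathcal F_r$.

### Known results and what is new

The table lists orders of $s$ at which minimax rates over the unit ball of $H$ are attained under random design.

| Problem | Previously | This paper |
|---|---|---|
| Sobolev, $d=1$, testing | $o(N^{\frac{4m-3}{4m+1}}/\log N)$ [1] | $N^{\frac{4m-1}{4m+1}}$, sharp |
| Sobolev, $d=1$, estimation | $o(N^{\frac{2m}{2m+1}}/\log N)$ [1] | $N^{\frac{2m}{2m+1}}$, sharp |
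| Sobolev, $d\ge2$, testing | $o(N^{\frac{4m^2-7dm+d^2}{m(4m+d)}}/\log N)$, $d=2$ [1] | $N^{\frac{4m-d}{4m+d}}$, sharp |
| Sobolev, $d\ge2$, estimation | $o(N^{\frac{(2m-d)^2}{2m(2m+d)}}/\log N)$, $d=2$ [1]; $N^{\frac{2m-d}{2m+d}}/\log N$ for bounded $\varphi_k$ [3] | $N^{\frac{2m}{2m+d}}$, sharp |
| $\mu_k\asymp e^{-ck^2}$, bounded $\varphi_k$, estimation | $N/\log^2N$ [3] | $N/\log^{3/2}N$, sharp over this class |

Shang and Cheng [2] found the two univariate thresholds for periodic splines on a deterministic equispaced grid, using circulant matrices. For general kernels with $D(v)\le Cv^{-\gamma}$ and $f\in\mathcal F_r$, Lin and Cevher [4] allow $s\le N^b$ for every $b<1-1/(2r+\gamma)$. We attain this endpoint and prove that it cannot be exceeded. Related work studies additional communication rounds [5, 6] and bit constraints [7], which are different models.

There is also a benchmark stronger than the table suggests. Inserting the operator Bernstein inequality into the argument of [1] gives the conditions $n\gg L\log N$ for estimation and $n\gg LD\log N$ for testing. We replace both by
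$$n\ge C\Lambda,$$
and $\Lambda\asymp L\asymp D$ for Sobolev kernels. Against this benchmark we gain a factor $\log N$ for estimation and a factor $D\log N$ for testing, and we prove that no further gain is possible.

To reach the testing threshold we remove the diagonal terms from $T$. Some change to the test of [1] is necessary: we show that its calibration breaks down at the intermediate order $N^{(4m-2)/(4m+1)}$.

## 2. Results

Fix $\theta\in(0,1]$ and $C_0\ge1$. Our condition is
$$0<\lambda\le\mu_1,\qquad n\ge C_\theta\Lambda,\qquad LD^\theta\le C_0N, \tag{A}$$
where $C_\theta\ge24$ depends only on $\theta$. The last inequality does not involve $s$. It holds for a suitable $C_0$ whenever $L=O(N^{1-\theta})$.

**Theorem 1 (estimation).** Under (A), every $f\in L^2(\pi)$ satisfies
$$E\|\bar f-f\|_2^2+E\|\bar f-f_\lambda\|_\lambda^2\le C\Big(a^2+\frac{\sigma^2D}{N}\Big),$$
where $C$ depends only on $\theta$ and $C_0$.

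For $f\in H$ we have $\|f-f_\lambda\|_\lambda^2\le\lambda|f|^2$. Hence $E\|\bar f-f\|_\lambda^2\le C(\lambda|f|^2+\sigma^2D/N)$, which is the error bound of [1], now without its eigenfunction and empirical-process assumptions.

For testing, put
$$U=\sum_{j\ne l}\langle\hat f_j,\hat f_l\rangle_\lambda=s^2T-\sum_j\|\hat f_j\|_\lambda^2,\qquad V=2\sum_{j\ne l}\langle\hat f_j,\hat f_l\rangle_\lambda^2 .$$
Fix $\alpha\in(0,1/2)$, and reject when $U>q_\alpha\sqrt V$, where $q_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$. The machines transmit only the $\hat f_j$. The noise variance may be unknown and nonconstant. For the null distribution we assume, with fixed constants,
$$E[\epsilon^2|X]\ge\sigma_0^2>0,\qquad E[\epsilon^4|X]\le\tau,\qquad D\le C_0\,\#\{k:\mu_k\ge\lambda\},\qquad D\to\infty. \tag{B}$$
The third condition follows from the tail-sum assumption $\sum_{i>k}\mu_i\le Ck\mu_k$ of [1].

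**Theorem 2 (testing).** Assume (A). The kernel and design may depend on $N$.

(a) If $f=0$, (B) holds and $s\to\infty$, then $U/\sqrt V\Rightarrow N(0,1)$.

(b) Put $\delta^2=a^2+\sigma^2\sqrt D/N$. If $s\ge2$ and $\|f\|_2\ge t\delta$, the test rejects with probability at least $1-C(t^{-2}+s^{-2})$. Here $C$ depends only on $\theta,C_0,\alpha$.

**Theorem 3 (converses for estimation).** Let $\mathcal R_r=\inf_{\lambda>0}\sup_{f\in\mathcal F_r}E\|\bar f-f\|_2^2$.

(a) For every kernel and design with $\operatorname{rank}\Sigma\ge2n$, we have $\mathcal R_r\ge\mu_{2n}^{2r}/4$.

(b) For each $\beta\in(0,1]$ there are a bounded kernel and a design such that $L(v)\le v^{-\beta}$, $D(v)\le C_\gamma v^{-\gamma}$ for every $\gamma\in(0,1]$, and $\mathcal R_r\ge(4n)^{-2r/\beta}/4$ for all $n$.

(c) For each positive, nonincreasing, summable sequence $(\mu_k)$ there are a kernel and a design with these eigenvalues and $|\varphi_k(x)|\equiv1$, such that $\mathcal R_{1/2}\ge\mu_Q16^{-n/Q}$ for all $Q\in\{2,4,8,\dots\}$.

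Call a fixed kernel and design *regular of index* $\gamma\in(0,1)$ if $\mu_k\asymp k^{-1/\gamma}$ and $L(v)\le Cv^{-\gamma}$ for all $v>0$. In that case $\#\{k:\mu_k\ge\lambda\}$, $D$, $L$ and $\Lambda$ are all of order $\lambda^{-\gamma}$ for $\lambda\le\mu_1$.

**Theorem 4 (converse for testing).** Assume regularity of index $\gamma$, and $N(0,\sigma^2)$ noise independent of $X$. Suppose that $s/N^{(2-\gamma)/(2+\gamma)}\to\infty$, and let $\lambda_N\in(0,\mu_1]$ be arbitrary. Then there are $f_N$ with $|f_N|=1$ and $N^{1/(2+\gamma)}\|f_N\|_2\to\infty$ such that:

(a) $P_{f_N}(T\in\mathcal I_N)-P_0(T\in\mathcal I_N)\to0$ for all intervals $\mathcal I_N$, which may depend on the design points;

(b) $\limsup P_{f_N}(U>0)<1$.

Thus, beyond this threshold, neither our test nor any one-sided or two-sided test based on $T$ attains the separation rate $N^{-1/(2+\gamma)}$.

The last theorem concerns the original test of [1]. Put $D_2=\sum_k\mu_k^2/(\mu_k+\lambda)^2$. Up to a factor $\sqrt{N/(N-1)}$, that test rejects when $|\mathcal W|>q_{\alpha/2}$, where
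$$\mathcal W=\frac{NT-\sigma^2D}{\sigma^2\sqrt{2D_2}}.$$

**Theorem 5 (the original calibration).** Assume (A), (B), $E[\epsilon^2|X]=\sigma^2$ and $n/(L\log N)\to\infty$.

(a) If $n/(L\sqrt D)\to\infty$, then $\mathcal W\Rightarrow N(0,1)$ under $f=0$, and the power tends to one whenever $\|f\|_2/\delta\to\infty$.

(b) Take the uniform design on the circle and the periodic Sobolev kernel with eigenvalues $(1+|2\pi k|^{2m})^{-1}$, $k\in\mathbb Z$, where $m>1/2$ and $m\ne3/2$. Then the size tends to $\alpha$ if and only if $n/D^{3/2}\to\infty$. It tends to $1$ if $n/D^{3/2}\to0$.

### Consequences

**Sobolev kernels.** Let $H=H^m([0,1]^d)$ with $m>d/2$ and any equivalent Hilbert norm. Let $\pi$ have a density bounded above and away from zero, and put $\gamma=d/(2m)$. Classically, $\mu_k\asymp k^{-1/\gamma}$. Agmon's interpolation inequality gives
$$\|h\|_\infty^2\le C\|h\|_2^{2-2\gamma}|h|^{2\gamma}\le Cv^{-\gamma}\big(\|h\|_2^2+v|h|^2\big).$$
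By duality $L(v)\le Cv^{-\gamma}$, so the kernel is regular. We obtain the following.

- With $\lambda\asymp N^{-2m/(2m+d)}$, the minimax risk $N^{-2m/(2m+d)}$ [8] is attained for all $s\le cN^{2m/(2m+d)}$. For $s$ of larger order it is attained for no $\lambda$ (Theorems 1 and 3(a)).
- With $\lambda\asymp N^{-4m/(4m+d)}$, our test attains the minimax separation $N^{-2m/(4m+d)}$ [9] whenever $s\to\infty$ and $s\le cN^{(4m-d)/(4m+d)}$. For $s$ of larger order it fails to do so (Theorems 2 and 4).
- With the same $\lambda$, the unmodified test of [1] is valid and minimax for all $s=o(N^{(4m-2d)/(4m+d)})$, including bounded $s$. This order is sharp for the kernels in Theorem 5(b).

For $m=2$, $d=1$, the testing exponent rises from $5/9$ to $7/9$. For $m=d=2$, the testing range stated in [1] is empty, while ours extends to $N^{3/5}$.

**General source conditions.** Suppose $D(v)\le Cv^{-\gamma}$ and $L(v)\le Cv^{-\beta}$, where $0<\gamma\le\beta\le1$ and $2r+\gamma>\beta$. With $\lambda\asymp N^{-1/(2r+\gamma)}$, Theorem 1 gives risk $O(N^{-2r/(2r+\gamma)})$ on $\mathcal F_r$ for
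$$s\le cN^{1-\beta/(2r+\gamma)}.$$
Theorem 3(b) shows that this range is sharp over the class. It includes the misspecified case $r<1/2$. Every bounded kernel admits $\beta=1$, which gives the endpoint of the range in [4].

**Bounded eigenfunctions.** If $\sup_k\|\varphi_k\|_\infty\le c_\varphi$, as assumed in [1], then $L(v)\le c_\varphi^2D(v)$. Integrating,
$$\Lambda\le c_\varphi^2\log\det(I+\Sigma/\lambda).$$
For $\mu_k\asymp e^{-ck^p}$ and $\lambda=1/N$, Theorem 1 therefore gives risk $O(N^{-1}\log^{1/p}N)$ on the unit ball for $s\le c'N/\log^{1+1/p}N$. This is sharp over the class. Indeed, in Theorem 3(c) take $Q\asymp\log^{1/p}N$ with $\mu_Q\ge N^{-1/2}$. The stated risk then forces $n\ge c''Q\log N$.

Our converses concern the estimator and statistics defined above, not all distributed procedures. As in the general framework of [1], the penalty is a Hilbert norm.

## 3. The expected resolvent

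The following lemma replaces concentration of the local covariance. Iterating a concave, monotone one-step map is an idea from the analysis of randomly pivoted Cholesky [10, 11], where sampling is adaptive. Related recursions appear as approximations to Gaussian-process learning curves in [12]. Below, $\phi_1,\phi_2,\dots$ are independent copies of $\phi$.

**Lemma 1.** Let $\rho,\kappa>0$ and $A_\nu=(I+\rho^{-1}\sum_{i\le\nu}\phi_i\otimes\phi_i)^{-1}$. If $\nu\ge\rho/\kappa+2\Lambda(\kappa)$, then
$$EA_\nu\preceq\kappa(\Sigma+\kappa)^{-1}.$$

*Proof.* By the Sherman–Morrison formula, $A_{i+1}=F_{\phi_{i+1}}(A_i)$, where
$$F_\phi(A)=A-\frac{A\phi\otimes A\phi}{\rho+\langle\phi,A\phi\rangle}.$$
For $A\succeq0$,
$$\langle v,F_\phi(A)v\rangle=\min_{c\in\mathbb R}\big\{\langle v-c\phi,A(v-c\phi)\rangle+\rho c^2\big\}.$$
So $F_\phi$ is monotone and concave. By independence, $EA_i\preceq M$ implies $EA_{i+1}\preceq EF_\phi(M)$ for every deterministic $M$.

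For $t\ge0$ put
$$M_t=(I+t\Sigma)^{-1},\qquad \ell(t)=\operatorname{ess\,sup}\langle\phi,M_t\phi\rangle,\qquad \eta(t)=\frac1{\rho+\ell(t)}.$$
Since $1-x\le(1+x)^{-1}$ for $x\ge0$,
$$EF_\phi(M_t)\preceq M_t-\eta(t)M_t\Sigma M_t\preceq M_t(I+\eta(t)\Sigma M_t)^{-1}=M_{t+\eta(t)} .$$
By induction, $EA_i\preceq M_{t_i}$, where $t_0=0$ and $t_{i+1}=t_i+\eta(t_i)$.

Next, $\|\Sigma M_t\|\le\operatorname{tr}(\Sigma M_t)\le\ell(t)\le1/\eta(t)$. For $u\in[t,t+\eta(t)]$ this gives $M_u\succeq M_t/2$, and hence $\ell(u)\ge\ell(t)/2$. Therefore $\int_{t_i}^{t_{i+1}}(\rho+2\ell(u))\,du\ge1$ for each $i$. Since $\ell(u)=L(1/u)/u$,
$$\int_0^{t_\nu}(\rho+2\ell(u))\,du\ \ge\ \nu\ \ge\ \frac\rho\kappa+2\Lambda(\kappa)=\int_0^{1/\kappa}(\rho+2\ell(u))\,du .$$
Thus $t_\nu\ge1/\kappa$, which proves the lemma. ∎

## 4. One machine, and the proof of Theorem 1

Consider one machine, with empirical covariance $\hat\Sigma$. Put
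$$W=\Sigma+\lambda,\qquad z_i=W^{-1/2}\phi_i,\qquad S=\Sigma W^{-1},\qquad \hat S=\frac1n\sum_iz_i\otimes z_i,\qquad \Delta=\hat S-S,$$
$$R=(I+\Delta)^{-1}=W^{1/2}(\hat\Sigma+\lambda)^{-1}W^{1/2},\qquad \hat\Gamma=R\hat SR,\qquad \Gamma=E\hat\Gamma .$$
Then $|z_i|^2\le L$ and $E|z_i|^2=D$. Since $R^{-1}=\hat S+(I-S)$ is a sum of positive operators,
$$\hat\Gamma\preceq R,\qquad R(I-S)R\preceq R. \tag{2}$$

For $J\subseteq\{1,\dots,n\}$ let $R_J=(n^{-1}\sum_{i\in J}z_i\otimes z_i+I-S)^{-1}$, so that $R\preceq R_J$. Call $J$ *large* if it has at least $n/3$ elements. Under (A) we have $n\ge12$, so we can fix disjoint large sets $J_1,J_2$. Then $R$ is dominated by each of the two *independent* operators $R_{J_1},R_{J_2}$. This turns first-moment bounds into second-moment bounds.

**Lemma 2.** Under (A), the following hold.

(a) $ER_J\preceq4W(\Sigma+4\lambda)^{-1}\preceq4I$ for every large $J$.

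(b) $E\langle v,\hat\Gamma v\rangle^2\le16|v|^4$ and $E(\operatorname{tr}\hat\Gamma)^2\le49D^2$. In particular $\|\Gamma\|\le4$, $\operatorname{tr}\Gamma\le7D$ and $\|\Gamma\|_F^2\le28D$.

(c) $\chi:=\max_{J\text{ large}}E\|R_J\|\le Cs$, where $C$ depends only on $\theta,C_0$.

*Proof.* (a) Apply Lemma 1 with $\rho=n\lambda$ and $\kappa=4\lambda$, using $n/3\ge n/4+2\Lambda$. Then multiply on both sides by $(W/\lambda)^{1/2}$.

(b) We have $\langle v,\hat\Gamma v\rangle^2\le\langle v,R_{J_1}v\rangle\langle v,R_{J_2}v\rangle$, so independence and (a) give the first bound. In the same way, $E(\operatorname{tr}SR)^2\le16D^2$. By (2),
$$\operatorname{tr}\hat\Gamma=\operatorname{tr}(S\hat\Gamma)+\operatorname{tr}(\hat SR(I-S)R)\le\operatorname{tr}(SR)+\operatorname{tr}(\hat SR).$$
Now $\hat SR=S+(I-S)(I-R)$ and $I-R\preceq\Delta\preceq\hat S$. Hence $\operatorname{tr}(\hat SR)\le D+\operatorname{tr}\hat S$. Finally, $E(\operatorname{tr}\hat S)^2\le D^2+LD/n\le2D^2$. Minkowski's inequality gives the second bound.

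(c) We use the following standard case of the intrinsic-dimension Bernstein inequality ([13, Theorem 7.7.1]; see [14] for Hilbert spaces). If $\hat\Sigma_\nu$ is the empirical covariance of $\nu$ samples, $0<v\le\mu_1$ and $0<\eta\le1$, then, with absolute constants,
$$P\big(\|(\Sigma+v)^{-1/2}(\hat\Sigma_\nu-\Sigma)(\Sigma+v)^{-1/2}\|>\eta\big)\le CD(v)e^{-c\nu\eta^2/L(v)}. \tag{3}$$

Let $t\ge1$. If $t\lambda>\mu_1$, then $\|R_J\|\le2t$ deterministically. Otherwise apply (3) to the samples in $J$, with $v=t\lambda$ and $\eta=1/2$. Outside the exceptional event,
$$\frac{\nu}{n}\hat\Sigma_\nu+\lambda\succeq\frac{\hat\Sigma_\nu+t\lambda}{3t}\succeq\frac W{6t}.$$
Thus $P(\|R_J\|>6t)\le CDe^{-cn/L(t\lambda)}$.

A probability is at most its own $\theta$-th power. Also $2/L(t\lambda)\ge1/L+(\log t)/\Lambda$ by (1). For $C_\theta$ large enough, it follows that
$$P(\|R_J\|>6t)\le CD^\theta e^{-c\theta n/(2L)}\,t^{-c\theta n/(2\Lambda)}\le\frac{C'}{\theta}\,\frac{D^\theta L}{n}\,t^{-2}.$$
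Integrating gives $\chi\le6+C''LD^\theta/(\theta n)$. This is at most $Cs$ by (A). ∎

Write $W^{1/2}\hat f=\xi+\zeta$, where
$$\xi=\frac1n\sum_i\epsilon_iRz_i,\qquad \zeta=\frac1n\sum_if(X_i)Rz_i .$$
Given the design, $\xi$ is centred and $\zeta$ is fixed. So the two are uncorrelated, and $\operatorname{Cov}\xi\preceq\sigma^2\Gamma/n$.

**Lemma 3.** Under (A), $|E\zeta-W^{1/2}f_\lambda|\le6a$ and $E|\zeta-E\zeta|^2\le9\chi a^2$.

*Proof.* Let $g=f-f_\lambda$ and $w=\lambda W^{-1/2}f_\lambda$. The definition of $f_\lambda$ gives $w=E[g(X_1)z_1]$. Since $S\preceq I$, it follows that $|w|\le a$. From $R\hat S=I-R(I-S)$ we get
$$\zeta-W^{1/2}f_\lambda=h-Rw,\qquad h=\frac1n\sum_ig(X_i)Rz_i .$$
For a unit vector $v$, Cauchy–Schwarz gives $|E\langle v,h\rangle|\le a\langle v,\Gamma v\rangle^{1/2}\le2a$. Also $|(ER)w|\le4a$. This proves the first claim.

For the second, note that
$$|h|^2\le\|\hat\Gamma\|\,\frac1n\sum_ig(X_i)^2\le\frac1n\sum_i\|R_{\{1,\dots,n\}\setminus\{i\}}\|\,g(X_i)^2,$$
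$$|Rw|^2\le\|R\|\langle w,Rw\rangle\le\|R_{J_1}\|\langle w,R_{J_2}w\rangle .$$
In each final product the two factors are independent. Hence $E|h|^2\le\chi a^2$ and $E|Rw|^2\le4\chi a^2$. Minkowski's inequality completes the proof. ∎

**Proof of Theorem 1.** The machines are i.i.d., so
$$E\|\bar f-f_\lambda\|_\lambda^2=|E\zeta-W^{1/2}f_\lambda|^2+\frac{E|\zeta-E\zeta|^2+E|\xi|^2}{s}\le\Big(36+\frac{9\chi}s\Big)a^2+\frac{7\sigma^2D}{N}.$$
Now use Lemma 2(c) and $\|\bar f-f\|_2\le\|\bar f-f_\lambda\|_\lambda+a$. ∎

## 5. Proof of Theorem 2

A subscript $j$ now denotes the machine, and a bar denotes the average over machines.

**(a)** We use Hall's theorem [15, Theorem 1]. Let $h_{jl}=h(Z_j,Z_l)$ be a symmetric degenerate kernel of $s$ i.i.d. variables, allowed to depend on $s$. Put $g(x,y)=E[h(Z_1,x)h(Z_1,y)]$. If
$$\frac{Eg(Z_1,Z_2)^2+s^{-1}Eh_{12}^4}{(Eh_{12}^2)^2}\to0, \tag{4}$$
then $\sum_{j\ne l}h_{jl}/(2s^2Eh_{12}^2)^{1/2}\Rightarrow N(0,1)$.

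Take $Z_j=\sqrt n\,\xi_j$, $h_{jl}=\langle Z_j,Z_l\rangle$ and $\Omega=\operatorname{Cov}Z_1$. Then $\sigma_0^2\Gamma\preceq\Omega\preceq\sigma^2\Gamma$, and by Lemma 2(b),
$$Eh_{12}^2=\operatorname{tr}\Omega^2,\qquad Eg(Z_1,Z_2)^2=\operatorname{tr}\Omega^4\le CD .$$

To bound $\operatorname{tr}\Omega^2$ from below, use Cauchy–Schwarz, $S\preceq I$ and Lemma 2(a):
$$\langle e_k,\Gamma e_k\rangle^{1/2}\ge E\,\frac1n\sum_i\langle e_k,Rz_i\rangle\langle z_i,e_k\rangle=1-\frac{\lambda\,E\langle e_k,Re_k\rangle}{\mu_k+\lambda}\ge\frac{\mu_k}{\mu_k+4\lambda}.$$
This is at least $1/5$ when $\mu_k\ge\lambda$. By (B), $\operatorname{tr}\Omega^2\ge cD$.

Expanding fourth moments conditionally on the design $\mathbf X$ gives
$$E[\langle v,Z_1\rangle^4|\mathbf X]\le3\tau\langle v,\hat\Gamma_1v\rangle^2,\qquad E[|Z_1|^4|\mathbf X]\le3\tau(\operatorname{tr}\hat\Gamma_1)^2 .$$
Lemma 2(b) and independence then yield $Eh_{12}^4\le CE|Z_2|^4\le CD^2$. So the ratio in (4) is $O(D^{-1}+s^{-1})$.

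Finally, $\operatorname{Var}\sum_{j\ne l}h_{jl}^2\le Cs^3Eh_{12}^4\le Cs^3D^2$. Hence $n^2V/(2s^2Eh_{12}^2)\to1$ in probability. Since $nU=\sum_{j\ne l}h_{jl}$, Slutsky's lemma proves (a).

**(b)** Let $y=E\zeta$ and $\Omega_f=\operatorname{Cov}(\xi+\zeta)$. Lemmas 2 and 3 give
$$\frac{\|\Omega_f\|_F}{s}\le\frac{\sigma^2\sqrt{28D}}{N}+\frac{9\chi a^2}{s}\le C\delta^2,\qquad |y|\ge\|f\|_2-7a .$$
By enlarging the constant in the theorem, we may assume that $t$ exceeds any fixed constant. Then $|y|\ge t\delta/2$, and
$$\eta:=\frac{\|\Omega_f\|_F}{s|y|^2}\le Ct^{-2}\le1 .$$
Direct computation gives $EU=s(s-1)|y|^2$ and
$$\operatorname{Var}U=2s(s-1)\|\Omega_f\|_F^2+4s(s-1)^2\langle y,\Omega_fy\rangle\le(4\eta^2+4\eta)(EU)^2,$$
$$EV=2s(s-1)\|\Omega_f+y\otimes y\|_F^2\le4(\eta+s^{-1})^2(EU)^2 .$$
If the test accepts, then either $U\le EU/2$ or $q_\alpha^2V\ge(EU)^2/4$. By the Chebyshev and Markov inequalities, these events have total probability at most $C(\eta+s^{-2})$. ∎

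## 6. Proofs of the converses

Let $\hat\Pi=\hat\Sigma(\hat\Sigma+\lambda)^{-1}$, $\Pi=E\hat\Pi$ and $\Pi_{kk}=\langle e_k,\Pi e_k\rangle$. For $f\in H$ we have $\zeta=W^{1/2}\hat\Pi f$ and $E\bar f=\Pi f$. The operator $\hat\Pi$ lies between $0$ and $I$ and has rank at most $n$. Together with operator convexity of the inverse, this gives
$$0\preceq\Pi\preceq S,\qquad \operatorname{tr}\Pi\le\min(n,D). \tag{5}$$

### Proof of Theorem 3

Take $f=\mu_k^r\varphi_k$. The $\varphi_k$-coefficient of the bias shows that, for every $\lambda$,
$$E\|\bar f-f\|_2^2\ge\mu_k^{2r}(1-\Pi_{kk})^2. \tag{6}$$

(a) By (5), some $k\le2n$ has $\Pi_{kk}\le1/2$. Apply (6).

(b) On $\{1,2,\dots\}$ take $\pi(k)=2^{-k}$ and $K(k,l)=2^{k-k/\beta}\mathbf 1_{k=l}$. Then $\mu_k=2^{-k/\beta}$, and
$$L(v)=\sup_k\frac{\mu_k^{1-\beta}}{\mu_k+v}\le v^{-\beta},\qquad D(v)\le v^{-\gamma}\sum_k\mu_k^\gamma .$$
Choose $k$ with $2n\le2^k<4n$. With probability at least $1/2$ the point $k$ is not sampled, and then $\hat\Pi e_k=0$. Thus $\Pi_{kk}\le1/2$, and (6) applies.

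(c) Take the uniform design on $[0,1)$ and $K(x,x')=\sum_k\mu_k\varphi_k(x)\varphi_k(x')$, where the $\varphi_k$ are the Walsh functions in Paley order. The first $Q$ of them span the step functions on the $Q$ dyadic cells.

Indicators of unsampled cells lie in $\ker\hat\Sigma$. So $I-\hat\Pi$ dominates the orthogonal projection onto their span, which is a subspace of $\operatorname{span}(e_1,\dots,e_Q)$. Therefore
$$\sum_{k\le Q}(1-\Pi_{kk})\ge E\,\#\{\text{unsampled cells}\}=Q(1-1/Q)^n\ge Q\,4^{-n/Q}.$$
Apply (6) to an index $k\le Q$ with $1-\Pi_{kk}\ge4^{-n/Q}$. ∎

### Proof of Theorem 4

Put $Q_*=N^{2\gamma/(2+\gamma)}$. Then $n=o(Q_*)$, $s\to\infty$, and $Q_*^{-1/\gamma}=\sqrt{Q_*}/N=N^{-2/(2+\gamma)}$.

Let $\kappa=\max(2\lambda,C_1n^{-1/\gamma})$, where the constant $C_1$ is large enough that $4\Lambda(\kappa)\le n$. Lemma 1 with $\rho=n\lambda$ gives
$$I-\Pi\preceq\kappa(\Sigma+\kappa)^{-1}. \tag{7}$$
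Put $M=\lceil\kappa^{-\gamma}\rceil$. Since $\kappa$ is bounded, $M\asymp\min(n,\lambda^{-\gamma})$ and $\mu_M\asymp\kappa$. By (5) and (7),
$$\operatorname{tr}\Pi\le CM,\qquad \Pi_{kk}\ge c\quad(k\le M).$$

For $i\in I_j$ put $u_i=R_jz_i$, and define the $N\times N$ matrix $G=(N^{-2}\langle u_i,u_{i'}\rangle)_{i,i'}$. Let $G_0$ be $G$ with its $s$ diagonal blocks set to zero. Then
$$T=Y^\top GY,\qquad U=s^2Y^\top G_0Y,\qquad G\succeq0,\qquad G\succeq G_0 .$$

*Step 1: an alternative that the local fits suppress.* We have $N\sqrt n\,Q_*^{-1-1/\gamma}=\sqrt{n/Q_*}\to0$. So we can choose integers $Q$ with $Q/Q_*\to0$ slowly enough that
$$n/Q\to0,\qquad N\sqrt n\,Q^{-1-1/\gamma}\to0 .$$
Let $\mathcal E$ consist of those $f\in\operatorname{span}(e_1,\dots,e_{3Q})$ that are orthogonal to $Q$ leading eigenvectors of $\Pi$ and satisfy $\Pi f\perp e_1,\dots,e_Q$. Then $\dim\mathcal E\ge Q$.

By (5), the $(Q+1)$-st eigenvalue $p$ of $\Pi$ is at most both $CM/Q$ and $\mu_Q/(\mu_Q+\lambda)$. Thus every unit vector $f\in\mathcal E$ satisfies
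$$\|\Pi f\|_\lambda^2\le(\mu_Q+\lambda)p^2\le C\mu_QM/Q=o(\sqrt M/N),$$
where we used $M\le Cn$.

Moreover, $\operatorname{tr}E[\hat\Pi W\hat\Pi]\le\operatorname{tr}\Sigma+\lambda D\le2\operatorname{tr}\Sigma$. So some unit vector $f_N\in\mathcal E$ has $E\|\hat\Pi f_N\|_\lambda^2\le C/Q$. This vector satisfies $\|f_N\|_2^2\ge\mu_{3Q}\gg N^{-2/(2+\gamma)}$, as required. With $F=(f_N(X_i))_{i\le N}$,
$$E\,F^\top GF=E|\bar\zeta|^2\le\|\Pi f_N\|_\lambda^2+\frac{Cn}{QN}=o(\sqrt M/N). \tag{8}$$

*Step 2: a lower bound on the noise level.* Let $\Psi_{ii'}=\sum_{k\le M}\varphi_k(X_i)\varphi_k(X_{i'})$ when $i,i'$ lie on different machines, and $\Psi_{ii'}=0$ otherwise. Then $E\|\Psi\|_F^2\le N^2M$, and
$$\operatorname{tr}(G_0\Psi)=\frac1{s^2}\sum_{j\ne l}\langle b_j,b_l\rangle=|\bar b|^2-\frac1{s^2}\sum_j|b_j|^2,\qquad b_j=(W^{1/2}\hat\Pi_j\varphi_k)_{k\le M}\in H^{\oplus M}.$$
The $b_j$ are i.i.d., and $|Eb_1|^2\ge\sum_{k\le M}\Pi_{kk}^2\ge cM$. By (7),
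$$E|b_1-Eb_1|^2\le\sum_{k\le M}E\|(I-\hat\Pi)\varphi_k\|_\lambda^2\le\frac{\operatorname{tr}(\Sigma(I-\Pi))+\lambda M}{\mu_M}\le\frac{\kappa D(\kappa)+\lambda M}{\mu_M}\le CM .$$
Since $s\to\infty$, it follows that $\operatorname{tr}(G_0\Psi)=(1+o_P(1))|Eb_1|^2$. Cauchy–Schwarz then gives $\sqrt M/N=O_P(\|G_0\|_F)$. Combining this with (8),
$$F^\top GF=o_P(\|G_0\|_F),\qquad\text{and}\qquad \|G_0\|_F\le\|G\|_F. \tag{9}$$

*Step 3: proof of (a).* Couple the null and the alternative through the same design and noise. The two values of $T$ differ by $F^\top GF+2F^\top G\epsilon$. This is $o_P(\|G\|_F)$, by (9) and $|GF|^2\le\|G\|_F\,F^\top GF$.

The Carbery–Wright inequality [16] states that a polynomial $q$ of degree at most two in Gaussian variables satisfies $P(|q|\le\eta\,(Eq^2)^{1/2})\le C\sqrt\eta$. Given the design, $\epsilon^\top G\epsilon$ has standard deviation $\sqrt2\sigma^2\|G\|_F$. Hence the probability that it lies within $\eta\sigma^2\|G\|_F$ of an endpoint of $\mathcal I_N$ is at most $C\sqrt\eta$. Letting $N\to\infty$ and then $\eta\to0$ proves (a).

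*Step 4: proof of (b).* Given the design, $Y^\top G_0Y$ has mean $F^\top G_0F\le F^\top GF$ and standard deviation at least $\sqrt2\sigma^2\|G_0\|_F$. Let $q$ be its centred, unit-variance version.

Gaussian hypercontractivity gives $Eq^4\le81$. By Hölder's inequality $E|q|\ge1/9$, so the negative part of $q$ has mean at least $1/18$. The Paley–Zygmund inequality gives $P(q\le-1/36)\ge36^{-2}$. By (9), $\liminf P_{f_N}(U\le0)\ge36^{-2}$. ∎

## 7. Proof of Theorem 5

Assume first that $f=0$. By (3) and a union bound, $\max_j\|\Delta_j\|=o_P(1)$. We may therefore use the bounds $\|\Delta_j\|\le1/2$ and $\|R_j\|\le2$, which hold for all $j$ with probability tending to one. Also $E\|\Delta_j\|_F^2\le LD/n=o(D)$, and $D_2\asymp D$ by (B).

*Conditional limit.* Let $G$ be as in Section 6. The matrix $NG$ has the same nonzero eigenvalues as $\bar\Gamma=s^{-1}\sum_j\hat\Gamma_j$. We have $\|\bar\Gamma\|\le2$ and $\|\hat\Gamma_j-S\|_F\le C\|\Delta_j\|_F$. Therefore
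$$\|NG\|\le2,\qquad \|NG\|_F^2=(1+o_P(1))D_2,\qquad \sum_i(NG_{ii})^2\le\frac{16}{N^2}\sum_i|z_i|^4=O_P(LD/N)=o_P(D).$$
So the diagonal part of $NT=\epsilon^\top(NG)\epsilon$ equals $\sigma^2\operatorname{tr}\bar\Gamma+o_P(\sqrt D)$.

For the off-diagonal part we use de Jong's theorem [17, Theorem 5.2]. Let the $\epsilon_i$ be independent and centred, with variance $\sigma^2$ and uniformly bounded fourth moments. If $A$ is symmetric with zero diagonal and $\|A\|/\|A\|_F\to0$, then $\epsilon^\top A\epsilon/(\sqrt2\sigma^2\|A\|_F)\Rightarrow N(0,1)$. Applying this conditionally on the design gives
$$\frac{NT-\sigma^2\operatorname{tr}\bar\Gamma}{\sigma^2\sqrt{2D_2}}\Rightarrow N(0,1). \tag{10}$$

*The centring.* Put $B=3S-2I$, so that $\|B\|\le2$. Taylor expansion gives, for $\|\Delta\|\le1/2$,
$$\operatorname{tr}\hat\Gamma=\operatorname{tr}[(S+\Delta)(I+\Delta)^{-2}]=D+\operatorname{tr}[(I-2S)\Delta]+\operatorname{tr}(B\Delta^2)+O(\|\Delta\|\,\|\Delta\|_F^2).$$
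Average this over the machines. The remainder contributes $o_P(LD/n)$. The linear term has mean zero and variance at most $LD/N=o(D)$.

For the quadratic term, write $\Xi_i=z_i\otimes z_i-S$, so that $\operatorname{tr}(B\Delta^2)=n^{-2}\sum_{i,i'}\operatorname{tr}(B\Xi_i\Xi_{i'})$. Its mean is $\omega+O(D/n)$, where
$$\omega=\frac1nE\big[|z_1|^2\langle z_1,Bz_1\rangle\big],\qquad |\omega|\le\frac{2LD}{n}.$$
The terms with $i=i'$ have total variance at most $4n^{-3}E\|\Xi_1\|_F^4\le CL^3D/n^3$. For $i\ne i'$, the term $\operatorname{tr}(B\Xi_i\Xi_{i'})$ is the doubly centred version of $\langle z_i,z_{i'}\rangle\langle z_i,Bz_{i'}\rangle$, whose second moment is at most $4L^2D_2$. These terms therefore have total variance at most $8L^2D/n^2$. Both variances are $o(D)$.

Together with (10), this shows that
$$\mathcal W=\mathcal G_N+\frac{\omega+o_P(LD/n)}{\sqrt{2D_2}},\qquad \mathcal G_N\Rightarrow N(0,1). \tag{11}$$

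*Proof of (a).* If $n\gg L\sqrt D$, the second term of (11) is $o_P(1)$, which gives the null limit. Under an alternative, $T=|\bar\xi|^2+2\langle\bar\xi,\bar\zeta\rangle+|\bar\zeta|^2$, and the three terms satisfy:

- $|\bar\xi|^2=\sigma^2D/N+O_P(\sqrt D/N)$, by the null limit;
- $\langle\bar\xi,\bar\zeta\rangle=O_P(|\bar\zeta|/\sqrt N)$, by conditioning on the design and using $\|\bar\Gamma\|\le2$;
- $|\bar\zeta|\ge\|f\|_2-O_P(a)$, by Lemmas 2(c) and 3.

Hence $\mathcal W\to\infty$ in probability when $\|f\|_2/\delta\to\infty$.

*Proof of (b).* Translation invariance gives $|z_1|^2\equiv D=L$, so $\omega=D(3D_2-2D)/n$. Since $D\to\infty$, we have $\lambda\to0$, and Riemann sums give
$$\frac{D_2}{D}\to\frac{\int_0^\infty(1+x^{2m})^{-2}dx}{\int_0^\infty(1+x^{2m})^{-1}dx}=1-\frac1{2m}.$$
So (11) becomes
$$\mathcal W=\mathcal G_N+\left(\frac{1-3/(2m)}{\sqrt{2-1/m}}+o_P(1)\right)\frac{D^{3/2}}{n},$$
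and the constant is nonzero for $m\ne3/2$. Along a subsequence on which $D^{3/2}/n$ tends to a positive finite limit, $\mathcal W$ converges to a unit-variance normal law with nonzero mean, so the limiting size exceeds $\alpha$. Along a subsequence on which $D^{3/2}/n\to\infty$, the size tends to one. Together with (a), this proves (b). ∎
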